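# On the Kolmogorov-Sinai entropy of globally coupled rotors in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kolmogorov-Sinai (K-S) entropy of $N$ globally coupled kicked rotors has so far been evaluated analytically only within a diagonal approximation. Here it is treated rigorously as $N\to\infty$. In the presence of arbitrarily weak noise, the entropy per particle converges at every kicking strength $K$ to the Lyapunov exponent of one rotor in a self-consistent field. For Gaussian noise this exponent is positive whenever $K\neq0$. At large $K$ it equals $\ln(K/2)-\gamma/2+(4+\pi)/K^2+O(K^{-3}\ln^3K)$, even for noise as small as $\exp(-K^A)$ with $A$ arbitrary. The term $\pi/K^2$ is missed by the diagonal approximation. Without noise, the same expression bounds the entropy per particle from above, and gives its finite-time value for all times between $K^3$ and $K^A$.

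## I. Introduction

The K-S entropy is the rate at which a dynamical system generates information. For smooth volume-preserving maps, deterministic or random, it is the sum of the positive Lyapunov exponents [1]. In a many-body system it is expected to be proportional to the number of particles, and both numerical work and random-matrix arguments support this [2]. A proof must control cancellations in products of Jacobians over an infinite time, uniformly in the size of the system.

Lakshminarayan and Tomsovic [3] studied the globally coupled rotors of Konishi and Kaneko [4]. Keeping only the diagonal blocks of the Hessian of the action, they found for large $N$ and $K$

$$h_N/N\approx\ln(K/2)-\gamma/2+4/K^2, \tag{1}$$

where $\gamma$ is Euler's constant. The error of this approximation was not controlled. Their rigorous upper bound exceeds Eq. (1) by about $\sqrt{2\pi}/K$. For globally coupled systems in general, it has been argued on analytical and numerical grounds that the bulk of the Lyapunov spectrum is set by one unit forced by the mean field [5].

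Rigorous lower bounds have concerned a fixed number of rotors. For one standard map, Blumenthal, Xue and Young obtained an exponent of order $\ln K$ with noise smaller than any power of $1/K$ [6]. Shamis and Spencer obtained it for most energies of the associated Schrödinger operator [7]. Positive entropy without noise was recently proved for all large $K$ [8], and Slijepčević sharpened this to $\ln K+O(1)$ [9]. Blumenthal, Xue and Yang bounded the sum of the exponents for a fixed number of randomly perturbed coupled maps at large $K$ [10]. None of these works gives a thermodynamic limit.

This paper establishes that limit for the model of Ref. [3] with weak additive noise, at every $K$ (Theorem 1). It then replaces Eq. (1) by

$$\Lambda(K)=\ln\frac K2-\frac\gamma2+\frac{4+\pi}{K^2}, \tag{2}$$

with a proved error (Theorem 2). Noise is needed only for the lower bound at infinite time. That bound is not obtained here for the noiseless map, for which the results are an upper bound and finite-time asymptotics.

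## II. From transfer matrices to a self-consistent rotor

Angles are taken modulo $2\pi$, and integrals over them are normalized. With the momenta eliminated, the map is

$$q_j(t+1)-2q_j(t)+q_j(t-1)=K\,\mathrm{Im}\big(e^{iq_j(t)}\bar Z_t\big)+\xi_j(t),\qquad Z_t=\frac1{\sqrt N}\sum_{l=1}^Ne^{iq_l(t)}. \tag{3}$$

The $\xi_j(t)$ are independent with a common law, and $\xi=0$ is the map of Ref. [3]. If this law has a density $\rho$, put $\eta=\int\rho\ln\rho$. Otherwise put $\eta=\infty$. Gaussian noise of width $\varepsilon\le1$ has $\eta=\ln(1/\varepsilon)+O(1)$.

The initial positions $\mathbf q(1),\mathbf q(2)$ are uniform. The process is then stationary, and every pair $\mathbf q(t),\mathbf q(t+1)$ is uniform. We take $K>0$. For $K<0$ one replaces $Z$ by $-Z$ and conjugates the complex points used in Sec. III.

Variations are propagated by the symplectic matrix $T(D)=\begin{pmatrix}D&-I\\ I&0\end{pmatrix}$, where

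$$D(\mathbf q)=2I+\frac K{\sqrt N}\sum_{j<l}\cos(q_j-q_l)(e_j-e_l)(e_j-e_l)^T=\mathrm{diag}(V_j)-\frac K{\sqrt N}\big[\cos(q_j-q_l)\big]_{jl}. \tag{4}$$

Here $V_j=2+K\,\mathrm{Re}(e^{iq_j}\bar Z)$, and the last matrix has rank at most two. Also $\|T(D)\|\le3+K\sqrt N$.

Let $J_n$ be the product of the transfer matrices at times $1,\dots,n$. Let $S(J)$ be the sum of the logarithms of those singular values of $J$ that exceed one, and put $S_n=\mathbb E\,S(J_n)$. The finite-time entropy is $S_n/n$. (Ref. [3] uses moduli of eigenvalues instead of singular values.) By subadditivity, the K-S entropy relative to the noise is

$$h_N=\lim_n S_n/n=\inf_nS_n/n. \tag{5}$$

To describe the limit, let $\omega$ collect the two initial positions and the noise of one rotor, and let $\mu$ be its law. Write $q_t(\omega;z)$ for the orbit of this rotor when $Z_t$ in Eq. (3) is replaced by a prescribed sequence $z_t$. It depends only on $z_2,\dots,z_{t-1}$. Let $W$ be real white noise on $L^2(\mu)$, extended complex-linearly. Define the self-consistent field recursively by

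$$Z_t=W\big(e^{iq_t(\,\cdot\,;Z)}\big). \tag{6}$$

For a test rotor with $\omega$ independent of $W$, put

$$V_t=2+K\,\mathrm{Re}\big(e^{iq_t(\omega;Z)}\bar Z_t\big),\qquad M_n=T(V_n)\cdots T(V_1),\qquad a_n=\mathbb E\ln\|M_n\|.$$

**Proposition 1.** *For every noise law and every fixed $n$, $S_n/N\to a_n$. The sequence $(Z_t,V_t)$ is stationary. Two consecutive $V_t$ are independent normal variables of mean $2$ and variance $K^2/2$.*

*Proof.* Dropping the rank-two term in Eq. (4) changes $J_n$ by a matrix of rank at most $2n$. By interlacing of singular values, $S(J_n)$ changes by at most $2n^2\ln(3+K\sqrt N)=o(N)$. The remaining product is a direct sum of $N$ exchangeable $2\times2$ products, so it suffices to follow the first rotor.

Consider the fields $W_N(t,z)=N^{-1/2}\sum_je^{iq_t(\omega_j;z)}$. Each summand has mean zero, because the driven map preserves area. Its $z$-derivatives of every order are bounded on compact sets. The central limit theorem and Sobolev embedding therefore give convergence in law of $W_N$ to $W(e^{iq_t(\cdot;z)})$, locally uniformly in $z$. The term $j=1$ is $O(N^{-1/2})$, so the limit is independent of $\omega_1$.

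The actual mean field solves $Z_t=W_N(t,Z)$, and is thus a continuous function of $W_N$. Hence $(\omega_1,Z_1,\dots,Z_n)$ converges in law. Expectations converge as well, since the logarithm of the $2\times2$ norm lies between $0$ and $\sum_t\ln(3+K|Z_t|)$, and $\mathbb E|Z_t|^2=1$.

Stationarity passes to the limit. So does the independence of $\mathbf q(t)$ and $\mathbf q(t+1)$, and the central limit theorem gives the law of $V_t$. ∎

The exponent of the test rotor is $\lambda=\lim a_n/n=\inf a_n/n$. Its study rests on the fact that, over a window of fixed length, no choice of kicks can make the field degenerate.

**Lemma 2.** *For each $m$ there is $c_m>0$ with the following property. Let $q_1,q_2$ be independent and uniform, and let*

$$q_{t+1}=2q_t-q_{t-1}+k_t\sin(q_t-\phi_t)+b_t,$$

*with arbitrary constants $k_t\ge0$, $\phi_t$, $b_t$. Then for all complex $\alpha_t$,*

$$\Big\|\sum_{t=1}^m\mathrm{Re}(\alpha_te^{iq_t})\Big\|_{L^2}^2\ge c_m\sum_{t=1}^m|\alpha_t|^2.$$

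*Proof.* Otherwise there are a fixed $\alpha\ne0$ and a sequence of parameter sets along which $F=\sum_t\mathrm{Re}(\alpha_te^{iq_t})\to0$ in $L^2$. Pass to a subsequence on which the $\phi_t,b_t$ converge modulo $2\pi$, and each $k_t$ either converges or tends to infinity. Call times of the second kind *strong*.

Let $\ell$ be the last index with $\alpha_\ell\neq0$. Clearly $\ell\ge2$. Let $\tau$ be the last strong time in $[2,\ell-1]$, or $\tau=1$ if there is none. Write $F=F_-+F_+$, where $F_-$ contains the terms with $t\le\tau$.

As a function of $(y,x)=(q_\tau,q_{\tau+1})$, $F_+$ converges uniformly to some $F_\infty$. At fixed $y$, the limiting $q_t$ with $\tau<t\le\ell$ is an entire function of $x$. It increases by $2\pi(t-\tau)$ when $x$ increases by $2\pi$. Thus no two of the functions $0,\pm iq_t$ differ by a constant.

Borel's theorem [11] states that the exponentials of entire functions with nonconstant differences are linearly independent. Hence $F_\infty$ depends on $x$. There is therefore a mode $\chi=e^{i(\nu_0q_\tau+\nu q_{\tau+1})}$ with $\nu\neq0$ for which $\int F_+\chi$ has a nonzero limit. A contradiction follows once $\int F_-\chi\to0$ is shown. For $\tau=1$ this integral vanishes.

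For $\tau\ge2$, let primes denote $\partial/\partial q_2$ at fixed $q_1$, and put $P_t=\prod_{2\le l<t}(1+k_l)$. Differentiating the recurrence gives, by induction,

$$|q_t'|\le CP_t,\qquad |q_t''|\le CP_tP_{t-1},$$

with $C$ depending only on $m$. The functions $\beta=q'_{\tau+1}/P_{\tau+1}$ and $u=F_-e^{i\nu_0q_\tau}$ are therefore bounded, and their derivatives are $O(P_\tau)$. Insert $1=(\beta^2+\delta^2)/(\beta^2+\delta^2)$ and integrate the $\beta^2$ part by parts:

$$\Big|\int ue^{i\nu q_{\tau+1}}\Big|\le\frac{C_{\delta,\nu_0,\nu}}{1+k_\tau}+C\int\frac{\delta^2}{\beta^2+\delta^2}. \tag{7}$$

Now $q'_{\tau+1}$ is the determinant of the tridiagonal matrix on $[2,\tau]$ with diagonal $2+k_t\cos(q_t-\phi_t)$ and off-diagonal entries $-1$. Expand it at the strong times. Up to a uniform $o(1)$, $\beta$ is a product of factors $\cos(q_t-\phi_t)$ at the strong times and normalized determinants of the intervening runs.

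The determinant of a run $[s+1,s+p]$ equals $\partial q_{s+p+1}/\partial q_{s+1}$ at fixed $q_s$. As a function of the uniform pair $(q_s,q_{s+1})$, it converges uniformly to a real-analytic function of mean $p+1$. This limit is nonzero almost everywhere.

Every factor is thus bounded away from zero in probability, and so is $\beta$. Letting first $k_\tau\to\infty$ and then $\delta\to0$ in Eq. (7) completes the proof. ∎

Let $\Gamma(z)$ be the Gram matrix in $L^2(\mu)$ of the functions $\cos q_t(\cdot;z)$, $\sin q_t(\cdot;z)$, $t\le m$. Applying Lemma 2 at fixed noise gives $c_mI\le\Gamma(z)\le mI$, for every $K$, $z$ and noise law.

Given $Z_1,\dots,Z_{t-1}$, the function in Eq. (6) is known, and $W$ is a Gaussian field conditioned on $2(t-1)$ linear measurements. (This way of conditioning is familiar from Ref. [12].) Multiplying the successive conditional densities shows that $(Z_1,\dots,Z_m)$, viewed in $\mathbb R^{2m}$, has density

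$$p(z)=(2\pi)^{-m}\det\Gamma(z)^{-1/2}\exp\big(-\tfrac12z^T\Gamma(z)^{-1}z\big). \tag{8}$$

The covariance here depends on the path itself.

## III. A lower bound, the exchange of limits, and positivity

Equation (5) bounds $h_N$ from above by finite-time quantities. A converse requires that two long products rarely cancel where they are joined. The argument below measures the dependence between past and future by relative entropy, in the spirit of Ledrappier [13], and uses two elementary facts. In this section $C$ is an absolute constant.

**Lemma 3.** *Let $Q,Q'$ be real $2N\times N$ matrices whose orthonormal columns span Lagrangian subspaces. Let $D,D'$ be complex symmetric, with norms at most $R$ and imaginary parts at least $bI$, where $b>0$. Then all singular values of $X=Q'^TT(D')T(D)Q$ are at least $b/(1+R)^2$.*

*Proof.* For a unit vector $x$, put $(u_1,u_0)=Qx$, $v=(u_2,u_1)=T(D)Qx$ and $y=(u_3,u_2)=T(D')v$. The form $\mathrm{Im}(u_t^*u_{t+1})$ vanishes on the complexification of any real Lagrangian subspace. The recurrence therefore gives $\mathrm{Im}(u_2^*u_3)\ge b|v|^2$.

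Decompose $y$ along the range of $Q'$ and its orthogonal complement, which is also Lagrangian. This gives $\mathrm{Im}(u_2^*u_3)\le|Xx|\,|y|$. Finally, $|y|\le(1+R)|v|$ and $|v|\ge1/(1+R)$. ∎

**Lemma 4.** *Let $f$ be a trigonometric polynomial in $r$ angles, of degree at most $d$ in each. If $|\mathrm{Im}\,\zeta_j|\le1$ for all $j$ and $f(\zeta)\ne0$, then $\int|f(\zeta)/f(\theta)|^{1/4d}\,d\theta\le C^r$.*

*Proof.* For one angle, factorization gives $|f(\zeta)/f(\theta)|\le e^d\prod_k(1+4/|e^{i\theta}-w_k|)$, with at most $2d$ roots $w_k$. Apply Hölder's inequality and the bound $\sup_w\int|e^{i\theta}-w|^{-1/2}d\theta<\infty$. The general case follows one angle at a time. ∎

**Proposition 5.** *Suppose $\eta<\infty$, and put $L=1+\eta+|\ln K|$ and $\ell_N=\ln[N(2+K)]$. For $N\ge15$ and $n\ge2$,*

$$(n+2)h_N\ge S_n-CNL-Cn\,\ell_N\ln N. \tag{9}$$

*Proof.* Write $J_{2n+2}=B\,T(D')T(D)\,A$, where $D,D'$ belong to times $n+1,n+2$, and $A,B$ each contain $n$ factors. Take symplectic singular value decompositions of $A$ and $B$. Let $Q$ span the expanding output space of $A$, and $Q'$ the expanding input space of $B$. Both spaces are Lagrangian.

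In the singular bases, $J_{2n+2}$ has an $N\times N$ block equal to $X=Q'^TT(D')T(D)Q$, multiplied on its two sides by the expanding singular values of $B$ and $A$. Hence, for $0\le k<N$,

$$S(J_{2n+2})\ge S(A)+S(B)-k\ln(\|A\|\|B\|)+\ln\|\wedge^{N-k}X\|. \tag{10}$$

The positions at times $1,\dots,2n+2$ have a law $\mathbb P$ with density $\prod_{t=2}^{2n+1}\prod_j\rho(\xi_j(t))$, where $\xi$ is expressed through Eq. (3). Let $\mathbb P_0$ be obtained by omitting the factors with $t=n,\dots,n+3$.

Under $\mathbb P_0$, the positions at times $n+1,n+2$ are uniform and independent of $Q,Q'$. The relative entropy of $\mathbb P$ with respect to $\mathbb P_0$ is $4N\eta$. Therefore, for any $Y$,

$$\mathbb E\,Y\le4N\eta+\ln\mathbb E_0e^Y. \tag{11}$$

This inequality is used in two ways.

*First estimate.* Let $z,z'$ be the mean fields at the two middle times. Form $D^0$ from $D$ by dropping the rank-two term and replacing $V_1,\dots,V_5$ by $2+iK|z|\sinh1$. Do the same for $D'$, and let $X^0$ be the resulting matrix. Since $X-X^0$ has rank at most $14$,

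$$\|\wedge^{N-14}X\|\ge|\det X^0|/\|X^0\|^{14}. \tag{12}$$

Regard $z,z'$ for the moment as free parameters. Then $\det X^0$ has degree at most one in each angle $q_j,q_j'$ with $j>5$. At the complex point $q_j=\arg z+\pi/2-i$, $q_j'=\arg z'+\pi/2-i$, Lemma 3 gives $|\det X^0|\ge b_0^N$, with

$$b_0=\frac{K\min(|z|,|z'|)}{[3+2K\max(|z|,|z'|)]^2}.$$

By Lemma 4, the integral of $(b_0^N/|\det X^0|)^{1/4}$ over these angles is at most $C^N$.

The constraint linking $z$ to the angles costs little. The Bessel function satisfies $|J_0(r)|\le(1+cr^2)^{-1/4}$ for some $c>0$. Fourier inversion then shows that a sum of five uniform unit vectors has a bounded density. It also shows that $Z$ has a density bounded uniformly in $N\ge5$.

Consequently, given the angles with $j>5$, the field $z$ has density at most $CN$ on a disc of area $\pi N$. This yields

$$\mathbb E_0(b_0^N/|\det X^0|)^{1/4}\le N^4C^N.$$

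The bound on the density of $Z$, together with $\mathbb E|Z|^2=1$, gives $\mathbb E\ln(1/b_0)\le C(1+|\ln K|)$. Equations (10)–(12) with $k=14$ now imply

$$S_{2n+2}\ge2S_n-CNL-Cn\,\ell_N. \tag{13}$$

*Second estimate.* The last term of Eq. (13) cannot be tolerated at arbitrarily many scales. To remove it, split off the center of mass. It contributes $\ln\|T(2)^n\|\in[0,\ln(2n+2)]$ to $S(J_n)$. Apply Eq. (10) with $k=0$ on the invariant subspace orthogonal to $(1,\dots,1)$.

On this subspace $\det X$ has degree at most $N$ in each of the $2N$ angles. Take the complex point $q_j=q_j'=(1-i)j/N$. For $j\ne l$ and $x=(j-l)/N$,

$$\mathrm{Im}\cos(q_j-q_l)=\sin x\sinh x\ge1/(2N^2).$$

The first form of Eq. (4) then gives $\mathrm{Im}\,D\ge K/(2N^{3/2})$ on the subspace, while $\|D\|\le2+CK\sqrt N$. By Lemma 3, $\ln|\det X|\ge-CN(\ln N+|\ln K|)$ at this point.

Lemma 4 with $d=N$, combined with Eq. (11), gives $\mathbb E\ln|\det X|\ge-CN^2L$. Thus

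$$S_{2n+2}\ge2S_n-CN^2L-2\ln(2n+2). \tag{14}$$

*Iteration.* Put $n_r=2^r(n+2)-2$, so that $n_{r+1}=2n_r+2$ and $2^{-r}S_{n_r}\to(n+2)h_N$. The loss at step $r$ enters with weight $2^{-r-1}$. Use Eq. (13) while $2^r\le N^2$, and Eq. (14) afterwards. The first range has $O(\ln N)$ steps and loses at most $CNL+Cn\ell_N\ln N$. The second loses at most $CL+C\ln(n+2)$. This proves Eq. (9). ∎

**Theorem 1.** *Let $K\neq0$.*

1. *For every noise law, including no noise, $\limsup_Nh_N/N\le\lambda$.*
2. *If $\eta<\infty$, then $h_N/N\to\lambda$, and for every $n\ge2$*

$$\frac{a_n-CL}{n+2}\le\lambda\le\frac{a_n}n. \tag{15}$$

3. *If in addition $\rho$ is bounded below by a positive constant, as it is for Gaussian noise of any width, then $\lambda>0$.*

*Proof.* Equation (5) and Proposition 1 give the first part. Propositions 1 and 5 give $\liminf h_N/N\ge(a_n-CL)/(n+2)$ for every $n$. This implies the second part.

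For the third, it suffices by Eq. (15) to show that $a_n\to\infty$. We use Furstenberg's spectral gap argument [14]. If $\rho\ge\delta$, each noise value of the test rotor may be drawn from the uniform law with probability $\delta$. Divide time into blocks of five, and mark a block when all five values are so drawn. The marks are independent of $Z$.

Condition on $Z$ and the marks. A marked block with noise times $t-1,\dots,t+3$ makes $q_t,q_{t+1},q_{t+2}$ independent, uniform, and independent of all other positions. The three corresponding fields are almost surely nonzero. The factor $T(V_{t+2})T(V_{t+1})T(V_t)$ then has an absolutely continuous law on $SL_2(\mathbb R)$, since the three $V$'s are local coordinates wherever $V_{t+1}\neq0$.

On a connected nonamenable group, convolution by an absolutely continuous probability has norm $\kappa<1$ on $L^2$ [15]. Let $f_R$ be the indicator of $\{g:\|g\|\le R\}$. When $\|M_n\|\le R$, the translate of $f_2$ by $M_n$ is supported where $f_{2R}=1$. Pairing these two functions gives

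$$\mathbb P(\|M_n\|\le R)\le C_R\,\mathbb E\prod\kappa,$$

where the product runs over the marked blocks inside $[1,n]$.

The numbers $\kappa$ attached to successive blocks form a stationary sequence in $[0,1)$, independent of the marks. By recurrence the product tends to zero almost surely. Hence $\|M_n\|\to\infty$ in probability, and $a_n\to\infty$. ∎

## IV. K-S entropy beyond the diagonal approximation

**Theorem 2.** *For each integer $A\ge3$ there is a constant $C_A$ such that the following holds for all $K\ge2$ and every noise law, including no noise. If $K^3\le n\le K^A$, then*

$$\Big|\lim_{N\to\infty}\frac{S_n}{nN}-\Lambda(K)\Big|\le C_A\frac{\ln^3K}{K^3}. \tag{16}$$

*In particular, $\limsup_Nh_N/N\le\Lambda(K)+C_3K^{-3}\ln^3K$. If $\eta\le K^A$, then*

$$\Big|\lim_{N\to\infty}\frac{h_N}N-\Lambda(K)\Big|\le C_A\frac{\ln^3K}{K^3}. \tag{17}$$

The upper bound follows from Eqs. (5) and (16). Equation (17) follows from Eq. (15), with $n=\lfloor K^{A+4}\rfloor$, and from Eq. (16) with $A+4$ in place of $A$. It remains to estimate $a_n/n$. Constants now depend on $A$ but not on $K$ or the noise, and $K$ may be assumed large.

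### The density of the potentials

In Eq. (8), $z_{m-1}$ enters $\Gamma$ only through the last kick, so $\|\nabla_{z_{m-1}}\Gamma\|\le CK$. By Lemma 2,

$$p(z)+K^{-1}|\nabla_{z_{m-1}}p(z)|\le Ce^{-c|z|^2}.$$

Fix the test rotor's $\omega$, and change variables by $V_t-2+iU_t=Ke^{iq_t}\bar z_t$. The position $q_t$ depends only on $\omega$ and the earlier $U$'s. The change of variables is therefore a bijection with Jacobian $K^{2m}$. Varying $V_{m-1}$ moves only $z_{m-1}$, at speed $1/K$.

Integrating over $U$ and $\omega$ shows that $(V_1,\dots,V_m)$ has a density $f_m$ satisfying

$$f_m(v)+|\partial f_m/\partial v_{m-1}|\le C\prod_{t=1}^mG(v_t). \tag{18}$$

Here $G$ is a normal density of mean $2$ and variance $C'K^2$, and $C,C'$ depend only on $m$.

### Reduction to a fixed window

This step is a version of the avalanche principle [16]. For an interval $I$, let $\Delta(I)$ be the tridiagonal determinant with diagonal $V_t$, $t\in I$, and off-diagonal entries $-1$. Set $\Delta(\emptyset)=1$. Up to signs, the entries of $M_n$ are $\Delta[1,n]$, $\Delta[1,n-1]$, $\Delta[2,n]$ and $\Delta[2,n-1]$.

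Choose $B=2A+12$ and $m=4B$. Each ratio $\Delta[s,t]/\Delta[s,t-1]$ is $V_t$ minus a function of earlier potentials, and $|\Delta(I)|\le\prod_{t\in I}(1+|V_t|)$. Equation (18) therefore gives

$$\mathbb E\,|\Delta(I)/K^{|I|}|^{\pm1/2}\le C\qquad(|I|\le2m). \tag{19}$$

Hence, outside an event of probability at most $CnK^{-B/2}\le CK^{-6}$,

$$K^{|I|-B}\le|\Delta(I)|\le K^{|I|+B}\quad\text{for all }I\subset[1,n]\text{ with }|I|\le2m. \tag{20}$$

Assume Eq. (20), and put

$$R_t=\frac{\Delta[1,t]}{\Delta[1,t-1]},\qquad r_t=\frac{\Delta[t-m+1,t]}{\Delta[t-m+1,t-1]}.$$

We claim that $|R_t-r_t|\le K^{-m}$ for $m\le t\le n$. This is trivial for $t=m$. For $t>m$, write $\Delta'=\Delta[t-m+1,t-1]$ and $\Delta''=\Delta[t-m+2,t-1]$. The three-term recurrence gives

$$R_t-r_t=-\frac1{\Delta'\,\Theta},\qquad\Theta=\frac{\Delta[1,t-1]}{\Delta[1,t-m-1]}=R_{t-m}\Delta'-\Delta''.$$

For $t\le2m$, Eq. (20) gives $|\Theta|\ge K^{m-2B}$. For $t>2m$, replace $R_{t-m}$ by $r_{t-m}$. By induction this changes $\Theta$ by at most $K^{B-1}$. The result is $\Delta[t-2m+1,t-1]/\Delta[t-2m+1,t-m-1]$, whose modulus is at least $K^{m-2B}$.

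In both cases $|\Theta|\ge K^{m-2B}/2$. Thus $|R_t-r_t|\le2K^{-2m+3B+1}\le K^{-m}$, which proves the claim.

Since $|r_t|\ge K^{1-2B}$, the relative errors $|R_t/r_t-1|$ sum to at most $nK^{-2B}$. The same argument applies to all four entries of $M_n$, and gives

$$\ln\|M_n\|=\sum_{t=m}^n\ln|r_t|+O(\ln K).$$

Both $n^{-1}\ln\|M_n\|$ and $\ln|r_t|$ have second moments $O(\ln^2K)$. By the Cauchy-Schwarz inequality, the event where Eq. (20) fails contributes $O(K^{-3}\ln K)$ per time step. For $n\ge K^3$, therefore,

$$a_n/n=\mathbb E\ln|r_m|+O(K^{-3}\ln K). \tag{21}$$

### Reduction to two consecutive kicks

We have $r_m=V_m-1/(V_{m-1}-g)$, where $1/g$ is $V_{m-2}$ minus a function of earlier potentials. Put $\varphi(v,u)=\ln|1-1/(vu)|$. Shifting the variable $v_{m-1}$ gives

$$\mathbb E\ln|r_m|-\mathbb E\ln\Big|V_m-\frac1{V_{m-1}}\Big|=\int\varphi(v_m,u)\big[f_m(\dots,u+g,v_m)-f_m(\dots,u,v_m)\big]\,du\prod_{t\ne m-1}dv_t. \tag{22}$$

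By Eq. (18), with $G$ widened by a constant factor, the bracket is at most

$$C\min(1,|g|)\,[G(u)+G(u+g)]\prod_{t\neq m-1}G(v_t).$$

Suppose two independent variables have densities at most $C/K$. Their product then has density at most $CK^{-2}[1+\ln_+(K^2/|w|)]$ at $w$. To see this, split the convolution integral according to whether either factor exceeds $K$ in modulus.

It follows that the integral of $|\varphi|$ over $u$ and $v_m$, with the above weights, is $O(K^{-2}\ln^2K)$ uniformly in $g$. The integral of $\min(1,|g|)$ over the earlier variables is $O(K^{-1}\ln K)$. Equation (22) is therefore $O(K^{-3}\ln^3K)$.

### Evaluation

By Proposition 1, $V_m$ and $V_{m-1}$ are independent normal variables of mean $2$ and standard deviation $\sigma=K/\sqrt2$. For a standard normal variable $x$, one has $\mathbb E\ln|x|=-(\gamma+\ln2)/2$ and

$$\Phi(y):=\mathbb E\ln|x-y|-\mathbb E\ln|x|=\int_0^\infty e^{-k^2/2}\,\frac{1-\cos ky}k\,dk.$$

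With $b=2/\sigma$ and $Y=1/(\sigma V_{m-1})$,

$$\mathbb E\ln|V_m-1/V_{m-1}|=\ln(K/2)-\gamma/2+\mathbb E\,\Phi(Y-b).$$

The function $\Phi$ is even, vanishes at zero, and has bounded first and second derivatives. Thus

$$\Phi(Y-b)=\Phi(b)+\Phi(Y)+O\big(b\min(1,|Y|)\big).$$

The last term has mean $O(K^{-3}\ln K)$. The first is $\Phi(b)=4/K^2+O(K^{-4})$, which is the correction in Eq. (1).

For the middle term, the density of $V_{m-1}$ at $u$ is $(\sigma\sqrt{2\pi})^{-1}[1+O(\min\{1,(1+u^2)/\sigma^2\})]$. Substituting $u=1/(\sigma y)$, and using $\int(1-\cos ky)y^{-2}dy=\pi k$, gives

$$\mathbb E\,\Phi(Y)=\frac1{\sigma^2\sqrt{2\pi}}\int_{-\infty}^\infty\frac{\Phi(y)}{y^2}\,dy+O(K^{-4})=\frac\pi{K^2}+O(K^{-4}).$$

Together with Eqs. (21) and (22), this proves Eq. (16) and hence Theorem 2. ∎

The term $\pi/K^2$ comes from times at which $|V_t|$ is of order $1/K$, where the off-diagonal blocks cannot be neglected. It is the many-body counterpart of the correction $1/(K^2-4)$ for a single rotor, which is quoted in Ref. [3].

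## V. Summary and conclusions

With any noise of finite entropy, the limits of long time and large $N$ commute for the globally coupled rotors. The entropy per particle is the Lyapunov exponent of one rotor in the field of Eq. (8). With Gaussian noise of any width, the chaos is extensive at every nonzero coupling, including the weakly chaotic regime where the diagonal approximation fails.

At large $K$ the first two terms of Eq. (1) are confirmed, and the coefficient of $K^{-2}$ is $4+\pi$ rather than $4$. This holds for Gaussian noise as weak as $\exp(-K^A)$. For the noiseless map it holds at all times from $K^3$ to $K^A$, and as an upper bound on the K-S entropy.

The constants $c_m$ of Lemma 2 come from a compactness argument, so the constants $C_A$ are not explicit. The main open question is the matching lower bound at infinite time and exactly zero noise. It would require control of cancellations on all time scales and uniformly in $N$, which Refs. [8,9] achieve for a single rotor.
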